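\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hmargin=2.2cm, vmargin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remarks}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\op}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Exact almost sure envelopes for the maximal and consistent maximal
displacements of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed large time, the maximal displacement and the consistent maximal
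displacement of a branching Brownian motion are both known up to tight errors. We ask
how far they stray along a single realisation, and answer with integral tests for the
lower envelope of the former and for both envelopes of the latter. In particular, at
its worst each lags behind its usual value by $\frac1{\sqrt2}\log\log t$ plus a random
constant, which we identify. We also prove that on the time scale $t^{2/3}$ the
consistent maximal displacement converges to an explicit limit process.
\end{abstract}

\section{Introduction}

In a binary branching Brownian motion (BBM), particles follow independent standard
Brownian motions on $\R$ and each divides in two at rate $1$. We start from a single
particle at $0$, write $N(t)$ for the population at time $t$, and write $X_v(s)$,
$s\le t$, for the ancestral path of $v\in N(t)$. Two quantities measure how well the
population keeps up with the critical line $s\mapsto\sqrt2s$. They are the maximal
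displacement and the consistent maximal displacement,
\[M(t)=\max_{v\in N(t)}X_v(t)\qquad\text{and}\qquad
\Lambda(t)=\min_{v\in N(t)}\max_{s\le t}\{\sqrt2s-X_v(s)\}.\]

Let $m(t)=\sqrt2t-\frac3{2\sqrt2}\log t$. Bramson \cite{bramson} proved that
$M(t)-m(t)$ converges in law, and Lalley and Sellke \cite{ls} explained the limit. If
\[Y_v(t)=\sqrt2\big(\sqrt2t-X_v(t)\big)\qquad\text{and}\qquad
Z_t=\sum_{v\in N(t)}Y_v(t)e^{-Y_v(t)},\]
then $Z_t$ has an almost sure limit $Z\in(0,\infty)$, and for some constant $c_M>0$,
\[\ec_M(t):=c_MZ\,e^{\sqrt2(m(t)-M(t))}\]
converges in law to a standard exponential variable. Along one realisation there are
exceptional times. By work of Hu and Shi \cite{hushi} on branching random walks, and of
Roberts \cite{simple} on BBM, $(M(t)-m(t))/\log t$ has $\limsup$ equal to $1/\sqrt2$ and
$\liminf$ equal to $0$. For branching random walks, Hu \cite{hu1} refined the first
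statement to an integral test.

The history of $\Lambda$ is similar. Fang and Zeitouni \cite{fz} and Faraud, Hu and Shi
\cite{fhs} found its first order, again for branching random walks. For BBM this is
$a_ct^{1/3}$, where $a_c=3^{1/3}\pi^{2/3}2^{-1/2}$. Tightness of
$\Lambda(t)-a_ct^{1/3}$ is due to Roberts \cite{roberts} and to Berestycki, Berestycki
and Schweinsberg \cite{bbs}, and convergence in law to Maillard and Schweinsberg
\cite{ms}. Lines of other slopes are treated in \cite{blms}. The finest almost sure
result that we know of is that of Roberts \cite{roberts}:
\begin{equation}\label{rob}
\limsup_{t\to\infty}\frac{\Lambda(t)-a_ct^{1/3}}{\log t}=0,\qquad
\liminf_{t\to\infty}\frac{\Lambda(t)-a_ct^{1/3}}{\log t}=-\frac1{3\sqrt2}.
\end{equation}

For both $M$ and $\Lambda$, the limit equal to $0$ says that the population never falls
behind by a multiple of $\log t$. It does not say how far behind the population does
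fall. Our first theorem settles this. The natural clock for $\Lambda$ is
$\tau=\sqrt2a_ct^{1/3}$, so we set $t_\tau=\tau^3/(3\pi^2)$ and
\[\ec_\Lambda(\tau)=c_\Lambda Z\,e^{\sqrt2\Lambda(t_\tau)-\tau},\]
where $c_\Lambda>0$ is the constant defined in (\ref{wave}) below.

\begin{thm}\label{behind}
Let $(\ec,\gamma)$ be either $(\ec_M,2)$ or $(\ec_\Lambda,1)$, and let
$\lambda:[1,\infty)\to[2,\infty)$ be non-decreasing. Almost surely,
\[\limsup_{\tau\to\infty}\big(\ec(\tau)-\lambda(\tau)\big)=
\begin{cases}-\infty&\text{if }\int_1^\infty\lambda(\tau)^\gamma
e^{-\lambda(\tau)}d\tau<\infty,\\ +\infty&\text{otherwise.}\end{cases}\]
In particular, almost surely,
\begin{align}
\liminf_{t\to\infty}\Big(M(t)-m(t)+\frac{\log\log t}{\sqrt2}\Big)
&=\frac{\log(c_MZ)}{\sqrt2},\label{lilM}\\
\limsup_{t\to\infty}\Big(\Lambda(t)-a_ct^{1/3}-\frac{\log\log t}{\sqrt2}\Big)
&=-\frac{\log(3c_\Lambda Z)}{\sqrt2}.\label{lilL}
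\end{align}
Moreover (\ref{lilM}) remains true when $t$ is restricted to the integers.
\end{thm}

The second theorem deals with the times at which $\Lambda$ is unusually small.

\begin{thm}\label{ahead}
Let $h:[1,\infty)\to\R$ be non-decreasing. Almost surely,
\[\liminf_{t\to\infty}\big(\Lambda(t)-a_ct^{1/3}+h(t)\big)=
\begin{cases}+\infty&\text{if }\int_1^\infty t^{-2/3}e^{-\sqrt2h(t)}dt<\infty,\\
-\infty&\text{otherwise.}\end{cases}\]
\end{thm}

These are the tests that one would expect if $\ec_\Lambda$ were a stationary process.
Our third theorem shows that asymptotically it is one, and computes its law. Put
\[\lc_\tau(\theta)=\theta+\log\ec_\Lambda(\tau+\theta)
=\sqrt2\Lambda(t_{\tau+\theta})-\tau+\log(c_\Lambda Z).\]

\begin{thm}\label{process}
As $\tau\to\infty$, the finite-dimensional distributions of $\lc_\tau$ converge to those
of a non-decreasing process $(\lc(\theta),\theta\in\R)$. The same limit is obtained
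conditionally on any fixed event of positive probability. For
$\theta_1<\dots<\theta_k$ and $x_1<\dots<x_k$,
\[\P\big(\lc(\theta_j)\ge x_j\ \ \forall j\le k\big)=e^{-B_1(1)},\]
where $B_k,\dots,B_1:[1,\infty)\to(0,\infty)$ are determined, in that order, by
\begin{equation}\label{Beq}
\log B_j(r)=x_j-\theta_jr+r\int_r^\infty
\sum_{i>j}(x_i-x_{i-1})\frac{B_i(\rho)}{B_j(\rho)}\,\frac{d\rho}{\rho^2}.
\end{equation}
The process $\lc(\theta)-\theta$ is stationary, and
$\P(\lc(\theta)=\lc(0))=\int_1^\infty e^{-\theta r}r^{-2}dr$ for $\theta>0$.
\end{thm}

\begin{rmk}
Theorems \ref{behind} and \ref{ahead} contain (\ref{rob}), and give corrections at every
iterated logarithmic order. For example, $(\ec(\tau)-\log\tau)/\log\log\tau$ has
$\limsup$ equal to $3$ for $M$ and to $2$ for $\Lambda$. The difference arises because
$M$ is locally Brownian, whereas $\Lambda$ is monotone.

Formula (\ref{lilM}) conflicts with a published statement. Hu \cite{hu2} gives a law of
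the iterated logarithm for the same deviation in branching random walks, with
$\log\log\log n$ where we have $\log\log n$. A BBM observed at integer times is such a
walk, so the two statements cannot both hold. We have not traced the discrepancy within
\cite{hu2}, and we use nothing from that paper. The following rough count, which is not
part of the proof, supports the scale $\log\log t$. At a typical time there are
$e^{O(z)}$ particles within $O(z)$ of $m(t)$. They all drop by $z$ in the next unit of
time with probability $\exp(-e^{O(z)})$, and there are of order $t$ attempts before
time $t$.

We borrow several ideas. Replacing the nonlinear term of the FKPP equation by an
absorbing wall is the approach of \cite{bd,hnrr}, and our formula for a tube of varying
width is an analytic version of the transformation of Novikov \cite{novikov} used in
\cite{roberts}. That $\Lambda$ should be sampled at intervals of length $t^{2/3}$ was
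observed in \cite{roberts}. That maxima at well separated times come from different
early ancestors is the basis of the ergodic theorem of Arguin, Bovier and Kistler
\cite{abk}; see also Flath \cite{flath}. What we add is a form of this independence,
for $\Lambda$ as well as $M$, that is accurate up to constant factors for events of
polynomially small probability.
\end{rmk}

\subsection{Layout of the article}
Section \ref{single} estimates the laws of $\Lambda(t)$ and $M(t)$ with polynomially
small errors. In Section \ref{several} we condition on the early history of the process
and compare different times. Theorems \ref{behind} and \ref{ahead} are deduced in
Sections \ref{pf1} and \ref{pf2}. Section \ref{pf3}, which needs only
Section \ref{singleL}, contains the proof of Theorem \ref{process}.

\subsection{Notation}
The letters $c$, $C$ and $\alpha$ denote positive constants that may change from line to
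line. Estimates are claimed only when the main parameter ($t$, $K$ or $T$) is large. A dot
denotes a time derivative, $x_\pm=\max(\pm x,0)$, and $(\F_t)$ is the natural filtration.
We write $L=L(t)=(3\pi^2t)^{1/3}$, so that $L(t_\tau)=\tau$ and $\dot L=\pi^2/L^2$.

We work with the positions $Y_v$, which have variance $2$ and drift $2$ per unit time.
Let $\xi$ be a driftless Brownian motion of variance $2$. The many-to-one lemma and
Girsanov's theorem give
\begin{equation}\label{m21}
\E\sum_{v\in N(t)}F(Y_v(s),s\le t)=\E\big[e^{\xi_t}F(\xi_s,s\le t)\big].
\end{equation}
If $F$ also depends on the subtrees leaving the path of $v$, then on the right-hand side
these are independent BBMs born along $\xi$ at rate $2$; see \cite{hr}. The martingale
$W_t=\sum_ve^{-Y_v(t)}$ tends to $0$ almost surely \cite{ls}, and Doob's inequality for
$W$ gives
\begin{equation}\label{doob}
\P\big(\exists t\ge0,\ v\in N(t):Y_v(t)\le-A\big)\le e^{-A}.
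\end{equation}

The FKPP operator in our coordinates is $\op u=u_t-u_{xx}+2u_x-u+u^2$. Note that
\begin{equation}\label{conj}
\op(e^xf)=e^x(f_t-f_{xx})+(e^xf)^2 .
\end{equation}
We use the usual comparison principle for bounded sub- and supersolutions of $\op u=0$.

Let $\phi$ be the critical travelling wave. It solves $\phi''+2\phi'+\phi-\phi^2=0$,
decreases from $1$ to $0$, has $\phi'/\phi$ bounded, and is asymptotic to a positive
multiple of $ye^{-y}$ as $y\to\infty$; see \cite{bramson,ls}. The function
$\omega(y)=e^y\phi(y)$ satisfies $\omega''=\phi\omega$. Integrating twice from $+\infty$,
we find a unique translate of $\phi$, which we now fix, such that for some $\kappa>0$
and all $y\ge1$,
\begin{equation}\label{wave}
\omega(y)=\kappa y+O(y^2e^{-y}),\qquad\omega'(y)=\kappa+O(y^2e^{-y}).
\qquad\text{We set }c_\Lambda=\kappa e^{-3/4}.
\end{equation}
By convexity $\omega(y)\ge\kappa y$ for all $y$. Finally we recall from \cite{ls} that
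\begin{equation}\label{prodmg}
\prod_{v\in N(s)}\big(1-\phi(Y_v(s)-z)\big)=\E\big[\exp(-\kappa e^zZ)\,\big|\,\F_s\big],
\end{equation}
because the left-hand side is a bounded martingale with limit $\exp(-\kappa e^zZ)$.

\section{Estimates at a single time}\label{single}

\subsection{The consistent maximal displacement}\label{singleL}
Let $u(t,x)=\P(\sqrt2\Lambda(t)<x)$, the probability that some path $Y_v$ stays below $x$
until time $t$. Then $u=0$ for $x\le0$, and $\op u=0$ for $t,x>0$ by McKean's argument
\cite{mckean}. Define
\[S(a)=\frac{\sin\pi a}{\pi(1-a)}\quad\text{for }0<a<1,\]
with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. This function is non-decreasing,
it is comparable to $a_+\wedge1$, and $aS'(a)/S(a)$ is bounded for $a>0$. Our aim is the
following quantitative form of the survival asymptotics in \cite{ms}.

\begin{prop}\label{uL}
For all large $t$ and all $x>0$,
\[\Big(1-\frac CL\Big)\phi\big(L+\tfrac34-x\big)S\Big(\frac xL\Big)\le u(t,x)\le
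\Big(1+\frac CL\Big)\phi\big(L+\tfrac34-x\big)S\Big(\frac xL+\frac C{L^2}\Big).\]
\end{prop}

We build approximate solutions by attaching a travelling wave to a solution of the heat
equation in a tube. For use in Section \ref{pf3}, we allow both walls of the tube to be
displaced. Let $p(t)$ and $d(t)$ be functions such that $p,t\dot p,t^2\ddot p$ and
$d,t\dot d,t^2\ddot d$ are bounded. Constants in the construction depend only on these
bounds. Set
\[\ell=L+\tfrac34+p,\qquad w=\ell+d,\qquad y=\ell-x,\]
and for $0<y<w$ let
\[G=\exp\Big(\frac{\dot\ell y}2-\frac{\dot wy^2}{4w}\Big)\frac{\sin(\pi y/w)}{\pi y/w},
\qquad H(t,x)=e^{-\ell}yG.\]
Direct differentiation, in which the cosine terms cancel, gives
\begin{equation}\label{Heq}
\frac{H_t-H_{xx}}H=-\dot\ell+\frac{\pi^2}{w^2}+\frac{3\dot w}{2w}+\frac{\dot\ell^2}4
+\frac{\ddot\ell y}2-\frac{\ddot wy^2}{4w}=-\dot p-\frac{2(p+d)}{3t}+O(L^{-4}).
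\end{equation}
For the second equality we used $\ddot\ell,\ddot w=O(L^{-5})$ and $\pi^2/L^3=1/(3t)$. The
constant $\frac34$ is chosen to cancel $3\dot w/(2w)$.

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on
$[1,\infty)$. Define $\Phi_{p,d}(t,x)=\phi(y)G^{\chi(y)}$ if $x+d>0$, reading this as
$\phi(y)$ when $y\le0$, and $\Phi_{p,d}(t,x)=0$ otherwise. Uniformly in $x$,
\begin{equation}\label{shape}
\Phi_{p,d}(t,x)=\big(1+O(L^{-1})\big)\,\phi\big(L+\tfrac34+p-x\big)\,
S\Big(\frac{x+d}L\Big).
\end{equation}

\begin{lem}\label{resid}
Let $\Phi=\Phi_{p,d}$ and let $\beta(t)>0$ be smooth. Where $x+d>0$,
\[\frac{\op(\beta\Phi)}{\beta\Phi}=\frac{\dot\beta}\beta-\dot p-\frac{2(p+d)}{3t}
+(\beta-1)\Phi+\mathrm{Err},\]
with $\mathrm{Err}\le C(L^{-4}+L^{-1}\Phi)$. Where $x+d\ge L^{-2}$, the same bound holds
for $|\mathrm{Err}|$. The constant does not depend on $\beta$.
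\end{lem}

\begin{proof}
Since $\op(\beta\Phi)/(\beta\Phi)=\dot\beta/\beta+(\beta-1)\Phi+\op\Phi/\Phi$, we may take
$\beta=1$.

When $y\le1$, the function $G^\chi-1$ and its derivatives are $O(L^{-2})$, and
$\op[\phi(\ell-x)]=\dot\ell\phi'(y)$. As $\Phi\ge c$ here, we get
$\mathrm{Err}=O(L^{-2}\Phi)$.

When $y\ge1$ we have $\Phi=e^xH\mu(y)$, where $\mu(y)=\omega(y)/y$ satisfies
$\mu''+2\mu'/y=\phi\mu$. Since $H_y/H=1/y+G_y/G$, equations (\ref{conj}) and (\ref{Heq})
give
\[\mathrm{Err}=O(L^{-4})+(G-1)\phi+\Big(\dot\ell-\frac{2G_y}G\Big)\frac{\mu'}\mu.\]
The function $y\omega'-\omega$ increases to $0$ on $(0,\infty)$. Together with
(\ref{wave}), this shows that $-C\phi\le\mu'/\mu\le0$. For $y\le L^{1/2}$, each of $G-1$,
$\dot\ell$ and $G_y/G$ is $O(L^{-1})$, which suffices. For $y\ge L^{1/2}$ we have
$\phi=O(L^{-10})$, $G=O(1)$ and $-G_y/G=(x+d)^{-1}+O(1)$. Hence
\[\mathrm{Err}=O(L^{-4})+\frac{2\mu'}{(x+d)\mu}.\]
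The last term is never positive, and is $O(L^{-8})$ if $x+d\ge L^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uL}]
For $A\ge1$ let $\eps(t)=A/(A+L)$. Then $3t\dot\eps=-\eps(1-\eps)$, so $\eps$, $t\dot\eps$
and $t^2\ddot\eps$ are bounded uniformly in $A$. Put
\[u^+=(1-\eps)^{-1}\Phi_{-5\eps,\eps},\qquad u^-=(1-\eps)\Phi_{5\eps,0}.\]
For $u^+$, the first three terms in Lemma \ref{resid} add up to at least $2\eps/(3t)$, and
$\beta-1\ge\eps$. For $u^-$ they add up to at most $-4\eps/(3t)$, and $\beta-1=-\eps$.
Since $\eps L\ge(A\wedge L)/2$, there are $t_0$ and $A_0$ such that
$\op u^+\ge0\ge\op u^-$ whenever $x>0$, $t\ge t_0$ and $A\ge A_0$.

At $x=0$ we have $u^-=u=0\le u^+$. By following one line of descent,
$c(x\wedge1)\le u(t_0,x)\le1$. As $A\to\infty$ we have $\eps(t_0)\to1$, so by
(\ref{shape}) we can fix $A$ such that $u^-\le u\le u^+$ at time $t_0$. These
inequalities persist for $t\ge t_0$ by comparison. Now $\eps=O(L^{-1})$, and
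(\ref{shape}) gives the result.
\end{proof}

\subsection{The maximal displacement}
Let $\hat u(t,x)=\P(\min_vY_v(t)<x)$, which solves $\op\hat u=0$ on the whole line. Much
finer expansions of $\hat u$ are available \cite{nrr}, but the one that we need has a
short proof. The transition density $k_t$ of $\xi$ killed at $0$ is explicit, and
satisfies
\begin{equation}\label{kernel}
\frac{ab}{2\sqrt\pi\,t^{3/2}}\Big(1-\frac{a^2+b^2}{4t}\Big)\le k_t(a,b)\le
\frac{ab}{2\sqrt\pi\,t^{3/2}}\qquad(a,b>0).
\end{equation}
Set $\psi(t,a)=e^a\hat u(t,-a)$. By (\ref{m21}),
$\psi(t,a)\le\P(\xi_t<-a)\le e^{-a^2/4t}$ for $a\ge0$.

\begin{prop}\label{uM}
There is a constant $\hat c\ge0$ such that
\begin{align}
\int_0^\infty a\psi(t,a)\,da&=2\sqrt\pi\,\hat c+O(t^{-1/2}\log^2t),\label{M1}\\
\hat u(t,x)&\le Ct^{-3/2}e^x(x_-+\log^2t)&&\text{for all }x\in\R,\label{M2}\\
\hat u(t,x)&=t^{-3/2}e^x\big(\hat c\,x_-+O(t^{-1/7}x_-+\log^2t)\big)
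&&\text{for }x\ge-t^{1/3}.\label{M3}
\end{align}
\end{prop}

\begin{proof}
Let $A=2\log t$. For $0\le x\le A$, by (\ref{m21}), (\ref{doob}) and (\ref{kernel}),
\[\hat u(t,x)\le e^{-A}+\int_{-A}^xe^yk_t(A,A+y)\,dy\le Ce^xt^{-3/2}\log^2t.\]
For $x>A$ this bound is trivial. Thus (\ref{M2}) and (\ref{M3}) hold when $x\ge0$. In
particular, for $a\ge0$,
\[\hat u(t,-a)\le\psi(t,0)\le\epsilon(t):=Ct^{-3/2}\log^2t.\]

By (\ref{conj}), $\psi_t=\psi_{aa}-\hat u(t,-a)\psi$. If $J(t)$ is the integral in
(\ref{M1}), then integration by parts gives $|\dot J|\le\epsilon(1+J)$. Since $\epsilon$
is integrable, (\ref{M1}) follows.

Now take $R=t^{1/3}$ and apply the Feynman--Kac formula on $a>0$ between times $R$ and
$t$. The time taken by $\xi$ to hit $0$ from $a$ has density at most $Car^{-3/2}$ at $r$.
The boundary $a=0$ therefore contributes at most
$\epsilon(t/2)+Cat^{-3/2}\int_R^\infty\epsilon$. The total killing is at most
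$\int_R^\infty\epsilon=O(t^{-1/7})$. Hence
\[\psi(t,a)=\big(1+O(t^{-1/7})\big)\int_0^\infty k_{t-R}(a,b)\psi(R,b)\,db
+t^{-3/2}\,O(at^{-1/7}+\log^2t).\]
By (\ref{kernel}) the integral is at most $Cat^{-3/2}$. Since
$\int_0^\infty b^3\psi(R,b)\,db\le CR^2$, it also equals
\[\frac a{2\sqrt\pi(t-R)^{3/2}}\Big(J(R)+O\Big(\frac{a^2+R^2}t\Big)\Big).\]
This proves (\ref{M2}) and (\ref{M3}) for $x=-a<0$.
\end{proof}

\section{Estimates at several times}\label{several}

We treat the two problems together, writing $\Delta(\tau)$ for either of
\[\Delta_M(\tau)=\min_{v\in N(\tau)}Y_v(\tau)-\tfrac32\log\tau,\qquad
\Delta_\Lambda(\tau)=\sqrt2\Lambda(t_\tau)-\tau,\]
and $c_*$ for $c_M$ or $c_\Lambda$ accordingly. Then $\ec=c_*Ze^\Delta$. The plan is to
condition at a time that is late enough for $Z$ to be almost known, but so early that no
single particle has much chance of being responsible for $\Delta(\tau)$.

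\subsection{Conditioning on the early history}
Let $K=K_n=2^{2^n}$. Throughout this section $\tau\in[K,K^2]$. Put $s_0=K^{1/4}$ and
$\P_K=\P(\,\cdot\,|\F_{s_0})$, and write $Y_v=Y_v(s_0)$ for $v\in N(s_0)$. Let $\Omega_K$
be the event that
\[W_{s_0}\le K^{-1/12},\qquad\frac1{\log K}\le Z_{s_0}\le\log K,\qquad
\max_{v\in N(s_0)}\max_{s\le s_0}Y_v(s)\le5s_0.\]
All estimates under $\P_K$ are made on $\Omega_K$, where $Y_v\ge\frac1{12}\log K$ for
every $v$.

Let $-6\log K\le z\le5\log\log K$, and suppose that numbers $\pi_v\ge0$ satisfy
\begin{equation}\label{piv}
\pi_v=e^{z-Y_v}\big(c_0Y_v+O(K^{-\alpha}Y_v+\log^2K)\big)
\end{equation}
for a constant $c_0\ge0$. Then $\max_v\pi_v=O(K^{-\alpha})$, and summing over
$v\in N(s_0)$ shows that
\begin{equation}\label{sum}
\sum_v\pi_v\quad\text{and}\quad-\sum_v\log(1-\pi_v)\quad\text{both equal}\quad
e^zZ_{s_0}\big(c_0+O(K^{-\alpha})\big).
\end{equation}

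A crude rate of convergence for $Z_t$ will be enough for us; see \cite{mp} for the exact
fluctuations.

\begin{lem}\label{good}
Almost surely, for all large $n$, $\Omega_K$ occurs and $|Z_{s_0}/Z-1|\le K^{-\alpha}$.
\end{lem}

\begin{proof}
By (\ref{m21}), particles that have stayed above $-A$ contribute at most $CAK^{-1/8}$ to
$\E[W_{s_0}]$. Markov's inequality, Borel--Cantelli and (\ref{doob}) show that the first
condition in $\Omega_K$ holds eventually. So does the second, as $Z\in(0,\infty)$. The
third fails with probability at most $2e^{s_0-9s_0/4}$, which is summable in $n$.

By (\ref{wave}), $\pi_v=\phi(Y_v-z)$ satisfies (\ref{piv}) with $c_0=\kappa$. Hence
(\ref{prodmg}) and (\ref{sum}) give $\E_K[e^{j(Z_{s_0}-Z)}]=1+O(K^{-\alpha})$ for $j=1,2$,
and so $\E_K[(e^{Z_{s_0}-Z}-1)^2]=O(K^{-\alpha})$. We conclude with Chebyshev's inequality
and Borel--Cantelli.
\end{proof}

Let $\A^v=\A^v(\tau,z)$ be the event that some descendant of $v\in N(s_0)$ witnesses the
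inequality $\Delta(\tau)<z$. Events belonging to different $v$ are independent under
$\P_K$, and $\P_K(\A^v)$ equals
\[\hat u\big(\tau-s_0,\tfrac32\log\tau+z-Y_v\big)\qquad\text{or}\qquad
u(t_\tau-s_0,\tau+z-Y_v).\]
By (\ref{M3}), the first of these satisfies (\ref{piv}) with $c_0=\hat c$. By Proposition
\ref{uL}, the second is $(1+O(K^{-1}))\phi(Y_v-z+\frac34)$, and satisfies (\ref{piv}) with
$c_0=c_\Lambda$. In the first case (\ref{sum}) and Lemma \ref{good} show that
$\P(\Delta_M(K)\ge z)\to\E[\exp(-\hat ce^zZ)]$, so $\hat c$ is the Lalley--Sellke constant
$c_M>0$. Thus in both cases
\begin{equation}\label{one}
\pi_v=\P_K(\A^v(\tau,z))\quad\text{satisfies (\ref{piv}) with }c_0=c_*.
\end{equation}

Define $\ec_K=c_*Z_{s_0}e^\Delta$. The main result of this section is the following.

\begin{prop}\label{block}
Let $K^{-4}\le\lambda\le\log^2K$, and suppose that all arguments of $\ec_K$ below lie in
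$[K,K^2]$. The following hold on $\Omega_K$.
\begin{enumerate}[(a)]
\item $\P_K(\ec_K(\tau)\ge\lambda)=\exp\big(-\lambda(1+O(K^{-\alpha}))\big)$.
\item Let $D\ge1$ and $V=\{\ec_K(\tau_i)\ge\lambda_i\ \forall i\le k\}$, where
$\tau_1\ge\tau+D$, $\tau_{i+1}\ge\tau_i+1$ and $0<\lambda_i\le8\lambda$. In the case of
$M$ assume that $k=1$. Then
\[\P_K\big(\{\ec_K(\tau)\ge\lambda\}\cap V\big)\le
\exp\big(-\lambda(1-CD^{-\alpha})\big)\P_K(V).\]
\item For $0<D\le D_0$, with constants depending on $D_0$,
\[\P_K\big(\ec_K(\tau)\ge\lambda,\ \ec_K(\tau+D)\ge\lambda\big)\le
C\exp(-\lambda-c\lambda D^{1/\gamma}).\]
\item For $0<\delta\le1$,
\[\P_K\Big(\sup_{[\tau,\tau+\delta]}\ec_K\ge\lambda\Big)\le
C\exp(-\lambda+C\lambda\delta^{1/\gamma}).\]
\end{enumerate}
\end{prop}

From now on $z=\log(\lambda/(c_*Z_{s_0}))$ and $z_i=\log(\lambda_i/(c_*Z_{s_0}))$. These
are constants under $\P_K$, and $z+O(1)$ is in the range allowed in (\ref{piv}). Let
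$\B^v=\bigcup_i\A^v(\tau_i,z_i)$, where in the setting of (c) we take $k=1$,
$\tau_1=\tau+D$ and $z_1=z$. Call $v\in N(s_0)$ \emph{deep} if $Y_v\ge K^{1/24}$. The other
particles contribute at most $Ce^zK^{1/24}W_{s_0}$ to $\sum_v\P_K(\A^v)$, so
\begin{equation}\label{deep}
\sum_{v\text{ deep}}\P_K(\A^v)=\lambda\big(1+O(K^{-\alpha})\big).
\end{equation}
For deep $v$, (\ref{one}) says that
$\P_K(\A^v)=(1+O(K^{-\alpha}))c_*Y_ve^{z-Y_v}$.

\subsection{A successful family rarely succeeds again}
We want to show that $\B^v$ is unlikely given $\A^v$. A bound that sums over $i$ loses
too much, because one early excursion can cause success at many of the times $\tau_i$.
Instead we bound $\P_K(\A^v\setminus\B^v)$ from below, by following a single line of
descent.

Fix a time $s_*>s_0$, earlier than the time at which $\A^v$ is decided, and a space-time
region $\mathcal D$. Consider a descendant of $v$ at position $Y$ at time $s\le s_*$ whose
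path has stayed in $\mathcal D$ since time $s_0$. Suppose that its descendants contain a
witness of $\A^v$ with probability $f(s,Y)$, and a witness of $\B^v$ with probability at
most $g(s,Y)$.

\begin{lem}\label{spine}
Start $\xi$ from $Y_v$ at time $s_0$, and let $I=2\int_{s_0}^{s_*}(f+g)(s,\xi_s)\,ds$. Then
\[\P_K(\A^v\setminus\B^v)\ge\E\big[e^{\xi_{s_*}-Y_v}\,e^{-I}\,(f-g)_+(s_*,\xi_{s_*});\
\xi\text{ stays in }\mathcal D\text{ until }s_*\big].\]
\end{lem}

\begin{proof}
Count the descendants $v'\in N(s_*)$ of $v$ with three properties: the path of $v'$ has
stayed in $\mathcal D$; its descendants contain a witness of $\A^v$ but none of $\B^v$;
and no subtree leaving its path during $[s_0,s_*]$ contains a witness of either event.
There is at most one such $v'$, and if there is one then $\A^v\setminus\B^v$ occurs. By
(\ref{m21}) and the sentence after it, the expected count is at least the right-hand
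side.
\end{proof}

\begin{lem}\label{sepM}
In the setting of Proposition \ref{block}(b) for $M$, every deep $v$ satisfies
\[\P_K(\A^v\setminus\B^v)\ge(1-CD^{-\alpha})\P_K(\A^v).\]
\end{lem}

\begin{proof}
We may assume that $\tau_1=\tau+D$ and that $D$ is large. Put $D_*=D\wedge K$, so that
$D\le D_*^2$. Let $R=D_*^{1/4}$ and $s_*=\tau-R$. We use the coordinate
$a=Y-\frac32\log\tau-z$ and the region $\mathcal D=\{a>0\}$. At time $s=\tau-r$ we can take
\[f=\hat u(r,-a),\qquad g=\hat u(r+D,\nu-a),\qquad\text{where }
\nu=\tfrac32\log(1+D/\tau)+\log8.\]
By (\ref{M2}) and monotonicity, in $\mathcal D$ we have $f\le Cr^{-3/2}\log^2r$ and
$g\le Ce^\nu(r+D)^{-3/2}\log^2(r+D)$. Integrating over $r\in[R,\tau]$, and treating
$D\le\tau$ and $D>\tau$ separately, gives
\[I\le CR^{-1/2}\log^2R+CD_*^{-1/2}\log^2D_*\le CD_*^{-1/9}.\]

The initial value of $a$ is $a_0=Y_v+O(\log K)=O(K^{1/4})$. We keep only the paths that
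end at some $b\in(0,R)$. Lemma \ref{spine} and (\ref{kernel}) then yield
\[\P_K(\A^v\setminus\B^v)\ge\big(1-CD_*^{-1/9}\big)\frac{a_0e^{-a_0}}{2\sqrt\pi\,\tau^{3/2}}
\int_0^Rb\,\big(\psi(R,b)-e^b\hat u(R+D,\nu-b)\big)_+\,db.\]
By (\ref{M1}) and the Gaussian bound on $\psi$, we have
$\int_0^Rb\psi(R,b)\,db=2\sqrt\pi c_M+O(D_*^{-1/9})$. Since
$e^\nu D^{-3/2}\le CD_*^{-3/2}$, (\ref{M2}) shows that the subtracted term contributes at
most $CR^3D_*^{-3/2}=CD_*^{-3/4}$. Finally
$c_Ma_0e^{-a_0}\tau^{-3/2}=(1+O(K^{-\alpha}))\P_K(\A^v)$.
\end{proof}

For $\Lambda$ the mechanism is different. The tubes belonging to different values of
$\tau$ shrink at different speeds, so their moving walls drift apart.

\begin{lem}\label{sepL}
For $\Lambda$, every deep $v$ satisfies
\[\frac{\P_K(\A^v\setminus\B^v)}{\P_K(\A^v)}\ge
\begin{cases}1-CD^{-\alpha}&\text{in the setting of Proposition \ref{block}(b)},\\
cD-C/K&\text{in the setting of Proposition \ref{block}(c)}.\end{cases}\]
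\end{lem}

\begin{proof}
Since $D\le K^2$, we may replace $D$ by $D\wedge K$, and so assume that $D\le K$. Write
$t=t_\tau$, $t_i=t_{\tau_i}$ and $\sigma=s/t$. We shall have $s_0+\tau^2\le s_*\le t/2$. For
a particle at $Y$ at time $s$, set
\[x=\tau+z-Y,\qquad y=L(t-s)+\tfrac34-x,\qquad a=x\wedge y.\]
Our region is the tube $\mathcal D=\{a>0\}$, and we take
\[f=u(t-s,x),\qquad g=1\wedge\sum_iu(t_i-s,\tau_i+z_i-Y).\]

\emph{Bounds on $f$ and $g$.} The analogue of $y$ for $(\tau_i,z_i)$ is
$y+z-z_i+\Gamma_i$, where by convexity of $\dot L$,
\[\Gamma_i=\int_0^s\big(\dot L(t-r)-\dot L(t_i-r)\big)dr\ge
\pi^2s\big(\tau^{-2}-\tau_i^{-2}\big)\ge\frac\sigma6\big((\tau_i-\tau)\wedge\tau\big).\]
There are at most $\tau^2$ indices $i$, so
\[\sum_ie^{-\Gamma_i/2}\le\sum_{j\ge0}e^{-\sigma(D+j)/12}+\tau^2e^{-\sigma\tau/12}
\le C\sigma^{-2}e^{-\sigma D/24}.\]
Since $z_i\le z+\log8$, Proposition \ref{uL} shows that in $\mathcal D$,
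\begin{equation}\label{fg}
g\le C(1+y)e^{-y}\sigma^{-2}e^{-\sigma D/24},\qquad
f+g\le C\big(1\wedge\sigma^{-2}e^{-y/2}\big).
\end{equation}

\emph{A change of measure.} Take $H$ from Section \ref{singleL} with $p=d=0$, and let
$\mathsf H_s=H(t-s,\tau+z-\xi_s)$. Let $\Q$ be the measure on paths with density
$\mathsf H_{s_*}/\mathsf H_{s_0}$ on the event that $\xi$ stays in $\mathcal D$ until
$s_*$, and density $0$ otherwise. The function $H$ vanishes on the walls, and
$H_t-H_{xx}=O(\tau^{-4})H$ by (\ref{Heq}). By It\^o's formula, $\mathsf H_s$ stopped at the
walls is therefore a martingale up to a factor $1+O(1/\tau)$. In particular $\Q$ has
total mass $1+O(1/\tau)$.

At time $s_0$ we have $y=y_0:=Y_v-z+\frac34+O(1/K)$, and
$\kappa e^xH=\kappa y_0e^{-y_0}G=(1+O(K^{-\alpha}))\P_K(\A^v)$. Thus Lemma \ref{spine} reads
\begin{equation}\label{Qform}
\frac{\P_K(\A^v\setminus\B^v)}{\P_K(\A^v)}\ge(1-CK^{-\alpha})\,\Q[e^{-I}U],\qquad
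\text{where }U=\frac{(f-g)_+}{\kappa e^xH}\text{ at time }s_*.
\end{equation}

The walls move at speed $O(\tau^{-2})$. So for $\delta\le\tau^2$, a Brownian motion started
at distance $a$ from the nearer wall survives for time $\delta$ with probability at most
$Ca\delta^{-1/2}$, in either direction of time. Cutting an interval of length $\delta$ into
thirds, we see that the killed transition density between points at distances $a'$ and $a$
from the walls is at most $Ca'a\delta^{-3/2}$. Also $H(t-s,x)$ is comparable to
$ae^{-L(t-s)}$, and $L(t-s)$ changes by $O(1)$ during such an interval. The Markov property
now shows that under $\Q$ the position at time $s$ has density at most
\begin{equation}\label{dens}
Ca^2\big((s-s_0)^{-3/2}+\tau^{-3}\big).
\end{equation}

For $s\le s_0+y_0$, the Gaussian tail gives $\Q(y\le y_0/2\text{ at time }s)\le Ce^{-cy_0}$.
As $y_0\ge K^{1/24}/2$ and $\sigma\ge K^{-6}$, (\ref{fg}) shows that these times contribute
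$O(K^{-1})$ to $\Q[I]$. At later times, (\ref{fg}) and (\ref{dens}) give
\[\Q[(f+g)(s,\xi_s)]\le C\log^3(2/\sigma)\big((s-s_0)^{-3/2}+\tau^{-3}\big).\]
Integrating, and writing $\sigma_*=s_*/t$, we obtain
\begin{equation}\label{QI}
\Q[I]\le CK^{-\alpha}+C\sigma_*\log^3(2/\sigma_*).
\end{equation}
Note also that $f\ge(1-C/\tau)\kappa e^xH$, by Proposition \ref{uL} and the inequality
$\omega(y)\ge\kappa y$.

\emph{Large gaps.} In the setting of (b) we may assume that $D\ge4$, and we choose
$\sigma_*=D^{-1/2}$. Since $e^xH$ is comparable to $ae^{-y}$, (\ref{fg}) gives
$U\ge1-C/\tau-C\tau/(aD)$. By (\ref{dens}), $\Q[\tau/a]\le C$ at time $s_*$. Now insert
$e^{-I}U\ge1-I-(1-U)_+$ and (\ref{QI}) into (\ref{Qform}).

\emph{Small gaps.} In the setting of (c) we choose $\sigma_*=1/2$. By (\ref{dens}) and
(\ref{QI}), there is a constant $C_1$ such that the event
$\{I\le C_1,\ a\ge\tau/C_1\text{ at time }s_*\}$ has $\Q$-measure at least $1/2$. At time
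$s_*$ we have $D/12\le\Gamma_1\le C$. On this event Proposition \ref{uL} therefore gives
$g/f\le(1+C/\tau)e^{-D/12}$, whence $U\ge cD-C/\tau$. We conclude with (\ref{Qform}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Part (a) is (\ref{one}) combined with (\ref{sum}). By independence,
\begin{equation}\label{indep}
\P_K\Big(\bigcap_v(\A^v\cup\B^v)^c\Big)\le
\P_K\Big(\bigcap_v(\B^v)^c\Big)\exp\Big(-\sum_v\P_K(\A^v\setminus\B^v)\Big).
\end{equation}
With (\ref{deep}) and Lemmas \ref{sepM} and \ref{sepL}, this proves (b) in both cases,
and (c) for $\Lambda$.

For (c) in the case of $M$, follow one line of descent from the descendant of $v$ with the
smallest value of $Y$ at time $\tau$. With probability at least $c(D_0)>0$, independently
of $\F_\tau$, its value decreases by at least $\sqrt D$ in time $D$. Therefore
\[\P_K(\B^v\setminus\A^v)\ge c\big(\P_K(\A^v(\tau,z+\sqrt D))-\P_K(\A^v(\tau,z))\big).\]
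By (\ref{sum}) and (\ref{one}), the sum of this over $v$ is at least
$c\lambda\sqrt D-C\lambda K^{-\alpha}$. Now use (\ref{indep}) with the roles of $\A$ and
$\B$ exchanged.

Part (d) for $\Lambda$ follows from (a), because monotonicity of $\Lambda$ gives
$\ec_K\le e^\delta\ec_K(\tau+\delta)$ on $[\tau,\tau+\delta]$. For $M$, follow the same
line of descent as above, and let $\zeta$ be the largest amount by which its value during
$[\tau,\tau+\delta]$ exceeds its value at time $\tau$. Then $\zeta$ is independent of
$\F_\tau$ and $\E[\zeta]\le C\sqrt\delta$. If $\A^v(\tau,z-\zeta)$ occurs, then $\Delta_M<z$
throughout $[\tau,\tau+\delta]$. These events are independent for different $v$. By
(\ref{sum}) and (\ref{one}), their probabilities add up to at least
\[\lambda(1-CK^{-\alpha})\E[e^{-\zeta};\zeta\le1]\ge
\lambda(1-CK^{-\alpha})(1-\E[\zeta]).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{behind}}\label{pf1}

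Fix the constants $C$ and $\alpha$ of Proposition \ref{block}(b), and an integer $D_0\ge1$
with $CD_0^{-\alpha}\le1/2$. The following lemma lets us pass from one block $[K,K^2]$ to
infinitely many.

\begin{lem}\label{levy}
Suppose that $E_n\in\F_{K_n^6}$ and that $\P_{K_n}(E_n)\ge c(1\wedge\Sigma_n)$ on
$\Omega_{K_n}$ for all large $n$, where $\Sigma_n\ge0$ are constants with
$\sum_n\Sigma_n=\infty$. Then almost surely infinitely many of the $E_n$ occur.
\end{lem}

\begin{proof}
The series $\sum(1\wedge\Sigma_n)$ diverges along some residue class modulo $5$. Since
$K_{n+5}^{1/4}=K_n^8$, each event in this class is determined before the conditioning time
of the next. Apply Lemma \ref{good} and L\'evy's conditional Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{behind}]
Write $\mathcal J(\lambda)$ for the integral in the theorem. Whether it converges at
infinity is unaffected by adding a constant to $\lambda$, provided that $\lambda$ remains
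eventually at least $2$. Also, $\mathcal J(\lambda)<\infty$ forces $\lambda\to\infty$. It is
therefore enough to prove that $\limsup(\ec-\lambda)\le0$ if $\mathcal J(\lambda)<\infty$,
and that $\limsup(\ec-\lambda)\ge0$ if $\mathcal J(\lambda)=\infty$.

Assume first that for large $\tau$,
\begin{equation}\label{range}
\tfrac12\log\tau\le\lambda(\tau)\le2\log\tau.
\end{equation}
On $[K,K^2]$ we then have $\frac12\log K\le\lambda\le4\log K$, so by Lemma \ref{good} we may
replace $\ec$ by $\ec_K$ there. Let
\[\delta=2^{-\gamma n},\qquad\mathcal T_n=\delta\mathbb Z\cap[K,K^2),\qquad
\Sigma_n=\sum_{\tau\in\mathcal T_n}e^{-\lambda(\tau)}.\]
On the block, $\lambda^\gamma$ is comparable to $1/\delta$. By monotonicity, $\Sigma_n$
differs from $\delta^{-1}\int_K^{K^2}e^{-\lambda}$ by at most $K^{-1/2}$. Hence
$\sum_n\Sigma_n<\infty$ if and only if $\mathcal J(\lambda)<\infty$.

Suppose that the series converges. By Proposition \ref{block}(d), the probability that
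$\Omega_K$ occurs and $\ec_K(\tau)\ge\lambda(\tau)$ for some $\tau\in[K,K^2]$ is at most
$C\Sigma_n$. The claim follows from Borel--Cantelli.

Suppose that it diverges. Let $V_\tau=\{\ec_K(\tau)\ge\lambda(\tau)\}$, and let
$\mathcal S$ be the number of $\tau\in\mathcal T_n$ for which $V_\tau$ occurs. By
Proposition \ref{block}(a), $\E_K[\mathcal S]\ge c\Sigma_n$. For $\tau'=\tau+D$ in
$\mathcal T_n$ we have $\lambda(\tau)\le\lambda(\tau')\le8\lambda(\tau)$, and parts (a), (b)
and (c) give
\[\P_K(V_\tau\cap V_{\tau'})\le Ce^{-\lambda(\tau)}\times
\begin{cases}\exp(-c(D/\delta)^{1/\gamma})&\text{if }0<D\le D_0,\\
K^{-1/4}&\text{if }D_0<D\le\log^{1/\alpha}K,\\
e^{-\lambda(\tau')}&\text{if }D>\log^{1/\alpha}K.\end{cases}\]
The number of $\tau'$ in the middle range is at most a power of $\log K$. Summing,
$\E_K[\mathcal S^2]\le C(\Sigma_n+\Sigma_n^2)$. By Cauchy--Schwarz,
$\P_K(\mathcal S\ge1)\ge c(1\wedge\Sigma_n)$, and the claim follows from Lemma \ref{levy}.

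We remove (\ref{range}) by the classical truncation of \cite{erdos}. Let
$\tilde\lambda=(\lambda\vee\frac12\log\tau)\wedge2\log\tau$. For any non-decreasing function
with finite $\mathcal J$, monotonicity of the integrand makes
$\tau\lambda^\gamma e^{-\lambda}$ bounded, so the function eventually exceeds
$\frac12\log\tau$. Thus if either $\mathcal J(\lambda)$ or $\mathcal J(\tilde\lambda)$ is
finite, then eventually $\tilde\lambda=\lambda\wedge2\log\tau$, and both are finite. This
settles the convergent case. In the divergent case, $\ec\ge\tilde\lambda-o(1)$ along a
sequence of times tending to infinity. The convergent case gives
$\ec\le\frac32\log\tau+1$ eventually. So along this sequence $\tilde\lambda<2\log\tau$,
and hence $\tilde\lambda\ge\lambda$, as required.

Taking $\lambda=(1+\eps)\log\tau$ with $\eps\ge0$ shows that $\limsup\ec(\tau)/\log\tau=1$,
which is (\ref{lilM}) or (\ref{lilL}). Finally, the second moment argument applies
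unchanged to $M$ with $\lambda=\log\tau$ and $\delta=1$, for which $\sum_n\Sigma_n$ is a
harmonic series. This proves (\ref{lilM}) along the integers.
\end{proof}

\section{Proof of Theorem \ref{ahead}}\label{pf2}

Let $\ec=\ec_\Lambda$ and $\lambda(\tau)=e^{-\sqrt2h(t_\tau)}$. This function is
non-increasing, and the integral in the theorem converges if and only if
$\int^\infty\lambda(\tau)\,d\tau$ does. With $t=t_\tau$,
\[\ec(\tau)/\lambda(\tau)=c_\Lambda Z\exp\big(\sqrt2(\Lambda(t)-a_ct^{1/3}+h(t))\big).\]
The criterion is unchanged when $\lambda$ is multiplied by a constant. It therefore suffices
to show that $\liminf\ec/\lambda\ge1/e$ in the convergent case, and that
$\liminf\ec/\lambda\le1$ in the divergent case. Put
$\tilde\lambda=(\lambda\wedge1)\vee\tau^{-2}$. It is non-increasing, it is integrable
exactly when $\lambda$ is, and it lies in $[K^{-4},1]$ on $[K,K^2]$.

In the convergent case $\tilde\lambda\ge\lambda$ eventually. By Proposition
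\ref{block}(a), $\P_K(\ec_K(j)<\tilde\lambda(j))\le2\tilde\lambda(j)$ for integers
$j\in[K,K^2)$. Borel--Cantelli and Lemma \ref{good} give
$\liminf_j\ec(j)/\tilde\lambda(j)\ge1$. Since $\Lambda$ is non-decreasing,
$\ec(\tau)\ge\ec(j)/e$ for $\tau\in[j,j+1]$, and the claim follows.

In the divergent case let $\mathcal T_n=D_0\mathbb Z\cap[K,K^2)$ and
$\Sigma_n=\sum_{\tau\in\mathcal T_n}\tilde\lambda(\tau)$, so that $\sum_n\Sigma_n=\infty$. We
apply Proposition \ref{block}(b) repeatedly, each time removing the earliest remaining
point of $\mathcal T_n$, and use part (a) for the last point. This gives
\[\P_K\big(\ec_K(\tau)\ge\tilde\lambda(\tau)\ \ \forall\tau\in\mathcal T_n\big)
\le e^{-\Sigma_n/2}.\]
By Lemmas \ref{good} and \ref{levy}, $\ec\le(1+o(1))\tilde\lambda$ along a sequence of times
tending to infinity. The convergent case, applied to $\tau^{-3/2}$, shows that
$\tau^2\ec(\tau)\to\infty$. So along this sequence we eventually have
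$\tilde\lambda>\tau^{-2}$, and hence $\tilde\lambda\le\lambda$. This completes the
proof.\qed

\section{Proof of Theorem \ref{process}}\label{pf3}

Fix $\theta_1<\dots<\theta_k$ and $x_1<\dots<x_k$, and let $T=t_\tau$ and
$T_i=t_{\tau+\theta_i}$. Say that a particle \emph{meets target $i$} if its path $Y$ stays
below $\tau+x_i$ until time $T_i$. A particle that touches the $j$th barrier is not
worthless, because it may still meet a later target. We shall see that the effect of this
is to displace the $j$th barrier by an amount $d_j$, which Lemma \ref{resid} allows for.

\subsection{The limiting equations}
Write $B_j(r)=\exp(x_j-\theta_jr+q_j(r))$. Then $q_k=0$, and (\ref{Beq}) becomes
\[q_j(r)=r\int_r^\infty F_j(\rho)e^{-q_j(\rho)}\frac{d\rho}{\rho^2},\qquad
F_j(\rho)=e^{\theta_j\rho-x_j}\sum_{i>j}(x_i-x_{i-1})B_i(\rho).\]
Suppose that the $q_i$ with $i>j$ are smooth and bounded. Then $F_j$ is smooth and decays
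exponentially. Any solution satisfies $0\le q_j(r)\le\int_r^\infty F_j$, and $e^{-q}$ is
Lipschitz on $[0,\infty)$. Picard iteration and Gronwall's lemma therefore give a unique
solution, which is smooth and bounded. Thus the $B_j$ are well defined. By uniqueness,
\begin{equation}\label{homog}
\text{adding $a$ to every $x_j$ and $b$ to every $\theta_j$ multiplies every $B_j(r)$ by
$e^{a-br}$.}
\end{equation}

Set $p_j=\theta_jr-q_j=x_j-\log B_j$ and $d_j=F_je^{-q_j}$. Both $q_j$ and $d_j$ are
non-negative and tend to $0$ as $r\to\infty$, and $rq_j'=q_j-d_j$. We regard $p_j$ and $d_j$
as functions of $t\in(0,T]$ through $r=(T/t)^{2/3}$. Then
\begin{equation}\label{odes}
\dot p_j+\frac{2(p_j+d_j)}{3t}=0,\qquad
d_je^{-p_j}=(x_{j+1}-x_j+d_{j+1})\,e^{x_{j+1}-x_j-p_{j+1}}\quad(j<k).
\end{equation}
For fixed $\eta>0$, these functions satisfy the assumptions of Section \ref{singleL} on
$[\eta T,T]$, uniformly in $T$.

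\subsection{Several barriers at once}
Start a particle from $\tau+x_j-x$ at time $T-t$, and let $u_j(t,x)$ be the probability
that one of its descendants meets some target $i\ge j$. For $t\in[\eta T,T]$ and $x>0$ we
have $\op u_j=0$. For $j<k$ the boundary condition is
\begin{equation}\label{bc}
u_j(t,0)=u_{j+1}(t,x_{j+1}-x_j).
\end{equation}

\begin{lem}\label{multi}
For every $j\le k$ and $\eta\in(0,1)$, as $T\to\infty$,
\[u_j(t,x)=(1+o(1))\Phi_{p_j,d_j}(t,x)\qquad
\text{uniformly in }t\in[\eta T,T]\text{ and }x\ge\eta.\]
\end{lem}

\begin{proof}
Note that $L(T_i-T+t)=L(t)+\theta_ir+o(1)$. Since $u_k(t,x)=u(T_k-T+t,x)$, the case $j=k$
is Proposition \ref{uL}. Assume the result for $j+1$ and every $\eta$. Fix
$\delta\in(0,1)$, and define
\[u^+=e^\delta\Phi_{p_j-2\delta,\,d_j+\delta},\qquad
u^-=e^{-\delta}\Phi_{p_j+2\delta,\,d_j-\delta}.\]
We claim that for every sufficiently small $\eta'$, and all large $T$, we have
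$u^-\le u_j\le u^+$ on $[\eta'T,T]\times[0,\infty)$. As $\delta$ is arbitrary, the lemma
then follows from (\ref{shape}).

By Lemma \ref{resid} and (\ref{odes}), for large $T$ we have $\op u^+\ge0$ on this set, and
$\op u^-\le0$ on the part of it where $u^->0$. It remains to check the ordering at $x=0$
and at $t=\eta'T$.

For bounded $x$, (\ref{shape}) reads
$\Phi_{p,d}(t,x)=(1+o(1))c_\Lambda(x+d)_+e^{x-L-p}$. So (\ref{bc}), the induction hypothesis
and (\ref{odes}) give
\[u_j(t,0)=(1+o(1))c_\Lambda d_je^{-L-p_j},\qquad
u^\pm(t,0)=(1+o(1))c_\Lambda e^{\pm3\delta}(d_j\pm\delta)_+e^{-L-p_j}.\]
These are correctly ordered.

Now let $t=\eta'T$ and $y=L+\frac34+\theta_jr-x$. We have
\begin{equation}\label{union}
u(T_j-T+t,x)\le u_j(t,x)\le1\wedge\sum_{i\ge j}u(T_i-T+t,x+x_i-x_j).
\end{equation}
By Proposition \ref{uL}, the $i$th term of the sum is at most
\[(1+o(1))\,\phi\big(y+(\theta_i-\theta_j)r-x_i+x_j\big)\,
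S\Big(\frac{x+\delta+x_i-x_j}L\Big).\]
The last factor is at most $CS((x+\delta)/L)$, with $C$ independent of $\eta'$. Choose
$y_\delta$ with $e^{\delta/2}\phi(y_\delta)>1$. We know that $\phi(y+b)/\phi(y)\to0$ as
$b\to\infty$, uniformly in $y\ge y_\delta$. So in that range the terms with $i>j$ are an
arbitrarily small multiple of $\phi(y)S((x+\delta)/L)$ once $r=(\eta')^{-2/3}$ is large. For
$y\le y_\delta$ we use the bound $1$ in (\ref{union}), noting that $S(x/L)\to1$ there.
Altogether, for small $\eta'$ and large $T$,
\[e^{-\delta/2}\phi(y)S\Big(\frac xL\Big)\le u_j(t,x)\le
e^{\delta/2}\phi(y)S\Big(\frac{x+\delta}L\Big)\qquad\text{for all }x\ge0.\]
If $\eta'$ is small then also $0\le q_j,d_j\le\delta$ at this time. By (\ref{shape}) and the
monotonicity of $\phi$ and $S$, we get $u^-\le u_j\le u^+$ at $t=\eta'T$. The comparison
principle proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{process}]
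Let $V_\tau=\{\sqrt2\Lambda(T_j)\ge\tau+x_j\ \forall j\}$, the event that no target is met.
Fix $s$. Almost surely, if $\tau$ is large then no particle has touched a barrier by time
$s$. By Lemma \ref{multi} and (\ref{prodmg}),
\begin{align*}
\P(V_\tau|\F_s)&=\prod_{v\in N(s)}\big(1-u_1(T-s,\tau+x_1-Y_v(s))\big)\\
&\longrightarrow\prod_{v\in N(s)}\big(1-\phi(Y_v(s)+\tfrac34-\log B_1(1))\big)
=\E\big[e^{-c_\Lambda B_1(1)Z}\,\big|\,\F_s\big].
\end{align*}
Hence $\P(V_\tau\cap F)\to\E[e^{-c_\Lambda B_1(1)Z};F]$ for $F\in\F_s$, and by approximation
for every event $F$.

Partition $F$ according to which interval $[i\delta,(i+1)\delta)$ contains
$\log(c_\Lambda Z)$. On each piece apply this convergence with every $x_j$ decreased by
$i\delta$, and again with every $x_j$ decreased by $(i+1)\delta$. Using (\ref{homog}) and
letting $\delta\to0$, we obtain
\[\P\big(\{\lc_\tau(\theta_j)\ge x_j\ \forall j\}\cap F\big)\to e^{-B_1(1)}\P(F).\]
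If the $x_j$ are not increasing, then some constraints are redundant by monotonicity of
$\Lambda$, and deleting them returns us to the case just treated. For $k=1$ we have
$e^{-B_1(1)}=\exp(-e^{x_1-\theta_1})$, so the marginals are tight and their limits have no
atoms. The finite-dimensional distributions therefore converge as stated. Stationarity of
$\lc(\theta)-\theta$ is (\ref{homog}) with $a=b$ and $r=1$.

Finally take $k=2$, $(\theta_1,\theta_2)=(0,\theta)$ and $(x_1,x_2)=(x,x+\delta)$. Then
$F_1(\rho)=\delta e^{\delta-\theta\rho}$, so $q:=q_1(1)$ does not depend on $x$, and
\[q=\delta\int_1^\infty e^{-\theta r}r^{-2}dr+O(\delta^2),\qquad
\P\big(x\le\lc(0)\le\lc(\theta)<x+\delta\big)=\exp(-e^x)-\exp(-e^{x+q}).\]
Sum the second identity over $x\in\delta\mathbb Z$ and let $\delta\to0$. The left-hand side
tends to $\P(\lc(\theta)=\lc(0))$. The right-hand side tends to $\lim q/\delta$, because
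$\int_\R e^x\exp(-e^x)\,dx=1$.
\end{proof}

\end{document}
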